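\documentclass[aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Entropy Criterion for Cosmic Acceleration in Holographic Dark Energy with the Particle Horizon as IR Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study particle-horizon holographic dark energy (HDE) when one entropy--area relation $S(A)$ fixes both the holographic density and the Friedmann equation. Acceleration in this setting was recently found numerically for the truncated Kaniadakis entropy, at one value of its parameter $K$. We settle the question for arbitrary increasing entropies. In a flat universe with conserved matter and no cosmological constant, the expansion speed $\dot a$ tends to infinity if and only if $\int^\infty S\,dA/A^3$ diverges or $S/\sqrt A\to0$. This criterion does not involve the holographic parameter or the initial data. We also give a necessary and sufficient condition for a future event horizon. When the area law holds at small radius, a big rip occurs exactly when $\int^\infty dA/\sqrt S$ converges. For the Kaniadakis entropy, exact or truncated, we prove more. For every $K\neq0$ and every strength of the dark-sector interaction, the deceleration parameter takes each value in $[-1,0]$ exactly once, and the expansion ends in a big rip. By contrast, noninteracting Tsallis and Barrow models with area exponent $1/2\le\delta<2$ never accelerate.
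\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Supernova distances show that the cosmic expansion is speeding up \cite{Riess,Perlmutter}. HDE ties the responsible energy density to an infrared length, through the black-hole bound of Cohen, Kaplan, and Nelson \cite{Cohen}. The particle horizon is an attractive choice for this length, since it depends only on the past. With the area law for the entropy, however, it gives a decelerating universe, which led Li to adopt the future event horizon \cite{Li}.

One may instead keep the particle horizon and change the entropy. Abdollahi Zadeh \textit{et al.} obtained acceleration in this way from the Tsallis entropy, with the Einstein background left unchanged \cite{Zadeh}. The Kaniadakis entropy \cite{Kaniadakis} was used in the holographic density by Drepanou \textit{et al.}, with the event horizon as cutoff \cite{Drepanou}.

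Horizon thermodynamics suggests that a new entropy must also change the Friedmann equation \cite{CaiKim,CaiCaoHu,AwadAli}. Such a change can produce acceleration without any dark energy. Known examples are the Kaniadakis entropy \cite{Lymperis,SheykhiK}, corrections that grow faster than the area \cite{Entropic}, and Tsallis entropies $S\propto A^\delta$ with $\delta<1/2$ \cite{SheykhiT}. HDE on an entropy-modified background has been considered for the Barrow entropy \cite{BarrowHDE}.

The closest work to ours is that of Asvar, Mohammadi, and Sheykhi \cite{Asvar}. They inserted the leading Kaniadakis correction in both sectors and used the particle horizon. For one value of $K$, one value of the holographic parameter, and three interaction strengths, they found numerically that acceleration begins near $z\simeq0.59$. Their computation does not decide whether this happens for other parameters or for the full entropy, or whether the acceleration lasts. Nor does it identify the property of the entropy that is responsible.

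Analytic results on the future of generalized HDE exist mainly for other cutoffs. Trivedi and Scherrer derived rip conditions for the Granda--Oliveros cutoff \cite{Trivedi}, and Ref.~\cite{Brevik} surveys rips for specific entropies and cutoffs. Yerokhin \cite{Yerokhin} and Suresh Kumar \textit{et al.} \cite{Kumar} analyzed the event-horizon cutoff on the Einstein background.

Here we answer the particle-horizon questions analytically. The main result, Theorem~1, gives necessary and sufficient conditions on a general entropy for lasting acceleration, for an event horizon, and for a big rip. No power-law form or convexity is assumed. The sufficient conditions for acceleration are elementary and extend the examples above. The substantial part is necessity, for which we must show that the holographic component cannot sustain an acceleration that the modified background would not have by itself. Theorem~2 then extends the finding of Ref.~\cite{Asvar} to all parameters and to the exact entropy, and proves that the transition is unique.

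Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:dynamics} derives the evolution equations and two estimates. Section~\ref{sec:results} contains the theorems and the diagnostics. Limiting cases are treated in Sec.~\ref{sec:limits}, and Sec.~\ref{sec:conclusion} concludes.

\section{Holographic dark energy with a general entropy}\label{sec:model}

\subsection{Entropy and holographic density}

All densities and pressures are divided by $3M_p^2$. For a horizon of radius $r$ and area $A=4\pi r^2$ we write
\begin{equation}
s(r)=\frac{G}{\pi}S,\qquad \sigma(r)=\frac{s(r)}{r^4},
\end{equation}
so that the area law is $s=r^2$. We assume that $s$ is positive and continuously differentiable, with $ds/dr>0$.

The usual holographic density at cutoff $R$ is $c^2\sigma(R)$, with $c>0$. We allow any positive, continuously differentiable density $f(R)$ such that
\begin{equation}\label{eq:f}
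c_1\sigma(R)\le f(R)\le c_2\sigma(R)
\end{equation}
at large $R$, with constants $c_1,c_2>0$. The cutoff is the particle horizon,
\begin{equation}\label{eq:R}
R=a\int_0^t\frac{dt'}{a(t')},\qquad \dot R=HR+1 .
\end{equation}

\subsection{Entropy-modified Friedmann equation}

Let $\ell=1/H$ be the apparent-horizon radius of a flat expanding universe. The first law on this horizon gives $\dot H\,ds/d\ell=-3\ell(\rho+p)$, where $\rho$ and $p$ are the total density and pressure \cite{CaiCaoHu,AwadAli}. Integrating with the conservation law, we obtain
\begin{equation}\label{eq:F}
g(\ell)=\rho_m+\rho_r+f(R),\qquad
\frac{dg}{d\ell}=-\frac1{\ell^{4}}\frac{ds}{d\ell}.
\end{equation}
Without interaction, $\rho_m=ma^{-3}$ and $\rho_r=na^{-4}$, with $m>0$ and $n\ge0$. We assume $g(0^+)=\infty$, so that Eq.~(\ref{eq:F}) can be solved at arbitrarily high density. The area law gives $g=H^2$.

The behavior at large radius is governed by
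\begin{equation}\label{eq:J}
J=\int_1^\infty\frac{ds}{r^4}.
\end{equation}
The identity $\int_1^Tr^{-4}ds=\sigma(T)-\sigma(1)+4\int_1^T\sigma\,dr/r$ shows that $J$ converges exactly when $\int^\infty S\,dA/A^3$ does.

The integration constant in $g$ is a cosmological constant. If $J<\infty$ we set it to zero, which means
\begin{equation}\label{eq:g}
g(\ell)=\int_\ell^\infty d\mu(r),\qquad d\mu=\frac{ds}{r^4}.
\end{equation}
If $J=\infty$, then $g$ decreases from $+\infty$ to $-\infty$, and the constant plays no role in Theorem~1.

\subsection{The Kaniadakis family}

The Kaniadakis horizon entropy is $s=\sinh(\kappa r^2)/\kappa$, with $\kappa=\pi|K|/G$. We treat it as a member of the family
\begin{equation}\label{eq:family}
\begin{aligned}
g(\ell)&=\ell^{-2}-\gamma(\ell),&\gamma&=\sum_j\alpha_j\ell^{j},\\
f(R)&=c^2R^{-2}+h(R),&h&=\sum_j\beta_jR^{j},
\end{aligned}
\end{equation}
where $j=2,6,10,\dots$. The series converge everywhere, all coefficients are nonnegative, and $h$ is not identically zero. For the exact entropy, with $j=4k-2$,
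\begin{equation}
\alpha_j=\frac{\kappa^{2k}}{(2k)!\,(2k-1)},\qquad
\beta_j=\frac{c^2\kappa^{2k}}{(2k+1)!}.
\end{equation}
The truncated model of Ref.~\cite{Asvar} keeps only
\begin{equation}\label{eq:trunc}
\alpha_2=\kappa^2/2,\qquad \beta_2=K^2M_p^4/3 .
\end{equation}
It corresponds to $s=r^2+\alpha_2r^6/3$ and satisfies Eq.~(\ref{eq:f}).

\section{Cosmological dynamics}\label{sec:dynamics}

\subsection{Evolution of the particle horizon}

Primes denote derivatives with respect to $x=\ln a$. We introduce
\begin{equation}
\eta=\frac Ra,\qquad u=\frac{\ell}{R}=\frac1{\dot a\,\eta}.
\end{equation}
Equation~(\ref{eq:R}) and the definition of the deceleration parameter $q$ give
\begin{equation}\label{eq:kin}
\begin{aligned}
R'&=(1+u)R,&\qquad \eta'&=u\eta=1/\dot a,\\
\ell'&=(1+q)\ell,&\qquad u'&=u(q-u).
\end{aligned}
\end{equation}
By a \emph{solution} we mean one of the differential equations with $R>0$ and $\rho_m>0$. It is a \emph{horizon solution} if it extends to $x\to-\infty$ with $\eta\to0$, so that $R$ is the integral in Eq.~(\ref{eq:R}).

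For conserved matter, Eq.~(\ref{eq:F}) determines $\ell$ uniquely from $x$ and $R$, and
\begin{equation}\label{eq:lm}
\ell\le\ell_m(a)\equiv g^{-1}(ma^{-3}).
\end{equation}
Since $R'=R+\ell$, every solution continues to $x\to\infty$. Both $\eta$ and $R$ increase, and $R\to\infty$. A future event horizon exists exactly when $\int^{\infty} dx/\dot a$ converges, that is, when $\eta$ stays bounded.

\subsection{Dilution of the holographic density}

The following estimate is the key step. It says that if $J<\infty$ and the particle horizon becomes much larger than the Hubble radius, then the holographic density is negligible even in comparison with dust.

\medskip\noindent\textbf{Lemma 1.} \textit{Let matter be conserved and $J<\infty$. If $\int_x^{x+1}u\,dx\to0$ as $x\to\infty$, then}
\begin{equation}\label{eq:dilute}
a^3f(R)\to0,\qquad a^3g(\ell)\to m .
\end{equation}

\noindent\textit{Proof.} We use $R$ as the independent variable, with $d\ln R=(1+u)dx$. Fix $\nu>2c_2$ and put $\epsilon=e^{-\nu-1}$.

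The interval $r\le R\le r/\epsilon$ has length $\nu+1$ in $\ln R$, and hence at most $\nu+1$ in $x$. The part on which $u>\epsilon$ has logarithmic length at most $(1+1/\epsilon)\int u\,dx$, which tends to zero as $r\to\infty$. So there is an $R_1$ such that, for all $r\ge R_1$, the set
\begin{equation}
E_r=\{R\in[r,r/\epsilon]:\ u\le\epsilon\}
\end{equation}
has logarithmic length at least $\nu$. On this set $\ell=uR\le r$. We enlarge $R_1$ so that $a\ge1$, $\int_x^{x+1}u\,dx\le1$, and Eq.~(\ref{eq:f}) hold for $R\ge R_1$.

For $T>R_1$ define the weight $\omega(R)=\min\{1,(R/T)^{7/2}\}$ and
\begin{equation}
\langle X\rangle=\int_{R_1}^\infty\omega X\,\frac{dR}{R},\qquad
I=\int_{R_1}^\infty\omega\,d\mu .
\end{equation}
Note that $I\le g(R_1)$ is finite. We estimate each term of Eq.~(\ref{eq:F}) with this weight.

For the left side, insert Eq.~(\ref{eq:g}) and exchange the two positive integrals. Since $\omega$ is nondecreasing,
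\begin{equation}\label{eq:e1}
\langle g(\ell)\rangle\ge\int_{R_1}^\infty d\mu(r)\int_{E_r}\omega\,\frac{dR}{R}\ge\nu I .
\end{equation}

For the holographic term, write
\begin{equation}\label{eq:sint}
s(R)=s(R_1)+\int_{R_1}^Rr^4\,d\mu(r).
\end{equation}
For $R\ge r$ we have $\omega(R)\le\omega(r)(R/r)^{7/2}$, so $\int_r^\infty\omega R^{-5}dR\le2\omega(r)r^{-4}$. Therefore
\begin{equation}\label{eq:e2}
\langle f\rangle\le2c_2\left[I+\sigma(R_1)(R_1/T)^{7/2}\right].
\end{equation}

For matter and radiation, $\rho_m+\rho_r\le(m+n)a^{-3}$. Let $a_T$ be the scale factor at $R=T$. Because $\eta$ increases, $a^{-3}\le a_T^{-3}(T/R)^3$ for $R\le T$, and this range contributes at most $2a_T^{-3}$ to $\langle a^{-3}\rangle$. The range $R\ge T$ contributes $\int(1+u)e^{-3x}dx$. Summing over unit intervals of $x$ bounds this by $2a_T^{-3}/(1-e^{-3})<3a_T^{-3}$. Hence
\begin{equation}\label{eq:e3}
\langle\rho_m+\rho_r\rangle\le5(m+n)a_T^{-3}.
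\end{equation}

Equations~(\ref{eq:F}), (\ref{eq:e1}), (\ref{eq:e2}), and (\ref{eq:e3}) give
\begin{equation}
(\nu-2c_2)I\le5(m+n)a_T^{-3}+O(T^{-7/2}).
\end{equation}
Equation~(\ref{eq:sint}) also gives $\sigma(T)\le I+s(R_1)T^{-4}$, and $a_T\le T/\eta(R_1)$. It follows that
\begin{equation}
\limsup_{T\to\infty}a_T^3\,\sigma(T)\le\frac{5(m+n)}{\nu-2c_2}.
\end{equation}
Since $\nu$ is arbitrary, $a^3\sigma(R)\to0$. Equations~(\ref{eq:f}) and (\ref{eq:F}) now yield Eq.~(\ref{eq:dilute}). \hfill$\square$

\subsection{Kaniadakis dynamics with interaction}\label{sec:int}

For the family (\ref{eq:family}) we also allow the interaction used in Ref.~\cite{Asvar}. The effective dark-energy density is $\rho_{\rm DE}=f+\gamma$, and the transfer rate is $Q=3b^2H(\rho_m+\rho_{\rm DE})$. As in that work, radiation is omitted when $b\ne0$. Thus
\begin{equation}\label{eq:matter}
\rho_m'=-3\rho_m+3b^2H^2 .
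\end{equation}
Differentiating Eq.~(\ref{eq:F}) gives
\begin{equation}\label{eq:q}
W(1+q)=3\rho_m-3b^2H^2+4\rho_r-(1+u)R\frac{df}{dR},
\end{equation}
where $W=2H^2+\ell\,d\gamma/d\ell>0$.

We first check that horizon solutions exist. For dust, eliminate $\rho_m$ with Eq.~(\ref{eq:F}). Then $q$ is a smooth function of $u>0$ and $y=\ell^2$, including at $y=0$, and
\begin{equation}
u'=u(q-u),\qquad y'=2(1+q)y .
\end{equation}
On the invariant line $y=0$,
\begin{equation}
2(q-u)=(1-2u)(1-c^2u^2)-3b^2 .
\end{equation}
Suppose that $0<b^2<1/3$, or that $b=0$ and $c<2$. Then the right side has a zero $u_*\in(0,1/2]$ with $cu_*<1$ and negative slope. The transverse eigenvalue is $2(1+u_*)>0$, so this point is a saddle. Along the branch of its unstable manifold with $y>0$, we have $\eta'/\eta\to u_*$ and $\Omega_m\equiv\rho_m/H^2\to1-c^2u_*^2>0$ as $x\to-\infty$. This orbit is a horizon solution.

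With radiation, $b=0$, and $c<1$, the same argument applies at $(u,y,\Omega_m)=(1,0,0)$. The eigenvalues there are $c^2-1$, $4$, and $1$.

To count the times at which $q$ takes a given value, fix $\lambda\in[0,1]$ and set
\begin{equation}
\Phi_\lambda=W(\lambda-1-q).
\end{equation}
This function has the sign of $(a^\lambda H)'$. We insert Eq.~(\ref{eq:q}) and use Eq.~(\ref{eq:F}) for the term $2\lambda H^2$ in $\lambda W$. The result is $\Phi_\lambda=V+P-N$, with
\begin{align}
V&=3b^2H^2-(3-2\lambda)\rho_m,\\
P&=\sum_j\left[\lambda(j+2)\alpha_j\ell^j+(2\lambda+j+ju)\beta_jR^j\right],\\
N&=2(1-\lambda+u)\frac{c^2}{R^2}+(4-2\lambda)\rho_r .
\end{align}

\medskip\noindent\textbf{Lemma 2.} \textit{At a zero of $\Phi_\lambda$ where $V\le0$, or equivalently $P\ge N$, one has $\Phi_\lambda'>0$ and $q'<0$.}

\medskip\noindent\textit{Proof.} At a zero, $\ell'=\lambda\ell$ and $u'=-u(1-\lambda+u)$. Equation~(\ref{eq:matter}) then gives $V'=-3V\ge0$. The two terms of $N$ have logarithmic derivatives $-(2+3u)$ and $-4$, so $N'<0$. The $\alpha_j$ terms of $P$ do not decrease. The derivative of the $\beta_j$ term is
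\begin{equation}
j\beta_jR^j\left[(2\lambda+j+ju)(1+u)-u(1-\lambda+u)\right]\ge0 .
\end{equation}
Hence $\Phi_\lambda'>0$. At a zero we also have $\Phi_\lambda'=-Wq'$. \hfill$\square$

\section{Results and diagnostics}\label{sec:results}

\subsection{Criterion for acceleration}

Acceleration means that $\dot a$ increases. A universe that accelerates at all late times therefore has $\liminf\dot a>0$. Two successively stronger forms of lasting acceleration are $\dot a\to\infty$ and the existence of an event horizon. Each of the three can be decided from the entropy alone.

\medskip\noindent\textbf{Theorem 1.} \textit{Under the assumptions of Secs.~II\,A and II\,B, every solution with conserved matter has the following properties as $a\to\infty$.}
\begin{enumerate}
\item[(i)] \textit{$\liminf\dot a>0$ if and only if $J=\infty$ or $s=O(r)$ as $r\to\infty$.}
\item[(ii)] \textit{$\dot a\to\infty$ if and only if $J=\infty$ or $s=o(r)$.}
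\item[(iii)] \textit{There is a future event horizon if and only if $J=\infty$, or $J<\infty$ and $\int^\infty g(r)^{1/3}dr<\infty$.}
\item[(iv)] \textit{Suppose also that $ds/dr\sim2r$ as $r\to0$. Then the expansion lasts a finite time if and only if}
\begin{equation}\label{eq:rip}
\int^\infty\frac{dA}{\sqrt{S(A)}}<\infty .
\end{equation}
\textit{In that case $a$ and $H$ both diverge, so the end is a big rip.}
\end{enumerate}

\noindent\textit{Proof.} If $J=\infty$, then $g$ vanishes at some radius $\ell_*$. The right side of Eq.~(\ref{eq:F}) is positive, so $\ell<\ell_*$ and $\dot a>a/\ell_*$. All three properties in (i)--(iii) follow. We may therefore assume $J<\infty$ in proving these parts.

\emph{Parts (i) and (ii).} Integration by parts gives
\begin{equation}
\begin{aligned}
g(r)&\le4\int_r^\infty\frac{s(\xi)}{\xi^5}\,d\xi,\\
s(r)&\le s(1)+g(1)+4\int_1^r\xi^3g(\xi)\,d\xi\quad(r\ge1).
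\end{aligned}
\end{equation}
Thus $s=O(r)$ is equivalent to $r^3g=O(1)$, and $s=o(r)$ to $r^3g\to0$.

By Eq.~(\ref{eq:lm}), $\dot a^{-3}\le\ell_m^3g(\ell_m)/m$, and $\ell_m\to\infty$. This proves sufficiency in both parts.

Conversely, let $\liminf\dot a>0$. If $\eta\to\infty$, then $u=1/(\dot a\eta)\to0$. If $\eta$ is bounded, then $\int^\infty u\,dx<\infty$. Lemma~1 applies in either case, so $\ell\to\infty$ and
\begin{equation}
\ell^3g(\ell)=\frac{m+o(1)}{\dot a^{3}} .
\end{equation}
Being continuous, $\ell$ takes every large value. Hence $r^3g(r)$ is bounded, and it tends to zero if $\dot a\to\infty$.

\emph{Part (iii).} An event horizon exists when $\int^\infty\ell\,da/a^2$ converges. For any $k>0$, put $\xi=1/a$ and compute the area of the region $0<\xi<1$, $g(r)>k\xi^3$ in two ways:
\begin{equation}\label{eq:area}
\int_1^\infty g^{-1}\!\left(\frac{k}{a^3}\right)\frac{da}{a^2}
=\int_0^\infty\min\left\{1,\left(\frac gk\right)^{1/3}\right\}dr .
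\end{equation}
Sufficiency follows from Eq.~(\ref{eq:lm}), with $k=m$. If there is an event horizon, $\eta$ is bounded and Lemma~1 applies. Then $\ell\ge g^{-1}(2ma^{-3})$ at late times, and necessity follows with $k=2m$.

\emph{Part (iv).} Put $Z=\sigma^{-1/2}$. Condition (\ref{eq:rip}) reads $\int^\infty Z\,dR/R<\infty$, while the remaining time is
\begin{equation}\label{eq:life}
t_s-t=\int_R^\infty\frac{dR}{1+HR}.
\end{equation}
Since $s$ increases, $Z(R)\le4Z(\tilde R)$ for $R/2\le\tilde R\le R$. The same inequality holds for $\min\{1,Z\}$. So convergence of $\int^\infty\min\{1,Z\}\,dR/R$ forces $Z\to0$, and is equivalent to condition (\ref{eq:rip}).

The small-radius assumption gives $g\sim H^2$ at large $H$. If condition (\ref{eq:rip}) holds, then $Z\to0$ and $g(\ell)\ge c_1Z^{-2}$. Hence $H\to\infty$ with $H\ge{\rm const}/Z$, and the integral (\ref{eq:life}) converges.

In general, Eqs.~(\ref{eq:f}) and (\ref{eq:F}) give
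\begin{equation}
H+\frac1R\le\frac{\rm const}{\min\{1,Z\}}
\end{equation}
at late times. A finite $t_s$ therefore implies $\int^\infty\min\{1,Z\}\,dR/R<\infty$, and so condition (\ref{eq:rip}). \hfill$\square$

\medskip
For entropies with $S/\sqrt A$ unbounded, the theorem is a dichotomy. If $\int^\infty S\,dA/A^3$ diverges, every solution expands at least exponentially. If it converges, every solution has $\liminf\dot a=0$, and any accelerated phase is followed by deceleration. No choice of $c$ or of initial data changes the outcome.

Part (iv) is the particle-horizon counterpart of the test $\int dx/\sqrt\rho<\infty$ that separates big rips from little rips when $\rho(a)$ is prescribed \cite{Frampton}.

\subsection{Kaniadakis background evolution}

The Kaniadakis entropy has $J=\infty$ and satisfies condition (\ref{eq:rip}), both in exact and in truncated form. For this entropy we can describe the whole history and include the interaction.

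\medskip\noindent\textbf{Theorem 2.} \textit{Consider any model in the family (\ref{eq:family}), with any $c>0$ and $b^2\ge0$.}
\begin{enumerate}
\item[(i)] \textit{Every solution ends in a big rip. For each $\beta_j>0$,}
\begin{equation}\label{eq:ts}
t_s-t\le\frac{2}{j\sqrt{\beta_j}\,R^{j/2}} .
\end{equation}
\item[(ii)] \textit{On every horizon solution, $q$ takes each value in $[-1,0]$ exactly once, and $q'<0$ there. In particular, there is exactly one transition from deceleration to acceleration. It is followed by the unique minimum of $H$, after which $q<-1$.}
\end{enumerate}

\noindent\textit{Proof.} We have $H^2\ge f(R)\ge\min f>0$, so $\ell$ and $\gamma(\ell)$ are bounded. Thus $R'\le R+{\rm const}$, and $H^2\le\rho_m+\rho_r+f(R)+{\rm const}$. Equation~(\ref{eq:matter}) then keeps $\rho_m$ positive and finite at finite $x$, and the solution continues to $x\to\infty$. There $R\to\infty$ and $H^2\ge\beta_jR^j\to\infty$. Equation~(\ref{eq:life}) gives the bound (\ref{eq:ts}), which proves (i).

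For (ii), put $F=a^\lambda H$ with $\lambda\in[0,1]$. On a horizon solution $aH\ge c/\eta\to\infty$ as $x\to-\infty$. Together with (i), this shows that $F\to\infty$ at both ends. So $\Phi_\lambda$ has a zero. If $b=0$, then $V<0$ everywhere. By Lemma~2 every zero is an upward crossing, and there can be only one.

Now let $b\ne0$, so that $\rho_r=0$. Call $x_1$ a \emph{record} if $F'(x_1)=0$ and $F(x)\ge F(x_1)$ for all $x\le x_1$. Integrating Eq.~(\ref{eq:matter}) from the far past, and using $\rho_m>0$, we find at a record
\begin{equation}
\begin{aligned}
\rho_m(x_1)&\ge3b^2\int_{-\infty}^{x_1}e^{-3(x_1-x)}H^2(x)\,dx\\
&\ge\frac{3b^2H^2(x_1)}{3-2\lambda}.
\end{aligned}
\end{equation}
Hence $V\le0$ and $P\ge N$ at $x_1$. By Lemma~2, $F'>0$ just after $x_1$.

We claim that $F'>0$ for all $x>x_1$. The claim implies the assertion for the given $\lambda$. Indeed, whenever $F'(x_*)\ge0$, the minimum of $F$ on $(-\infty,x_*]$ is attained at a record. The claim allows only one record. So $F'<0$ before it and $F'>0$ after it.

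Suppose that the claim fails, and let $x_2$ be the next zero of $\Phi_\lambda$. Then $\Phi_\lambda'(x_2)\le0$. On $[x_1,x_2]$ we have $q\le\lambda-1\le0$, so $u$ decreases by Eq.~(\ref{eq:kin}), while $R$ increases. Write
\begin{equation}\label{eq:ratio}
\begin{aligned}
2c^2\frac PN={}&\sum_j\beta_jR^{j+2}\left[j+\frac{\lambda(j+2)}{1-\lambda+u}\right]\\
&+\frac{\lambda R^2}{1-\lambda+u}\sum_j(j+2)\alpha_j\ell^j .
\end{aligned}
\end{equation}
The first line increases on $[x_1,x_2]$.

For $\lambda=0$ the second line vanishes. Then $P\ge N$ at $x_2$, and Lemma~2 gives $\Phi_0'(x_2)>0$, a contradiction. This settles $\lambda=0$: the Hubble rate decreases to a single minimum and increases afterwards.

For $\lambda>0$ we have $H'(x_2)=-\lambda H<0$, so $x_2$ precedes that minimum. Hence $\ell$ increases on $[x_1,x_2]$, and the second line of Eq.~(\ref{eq:ratio}) does not decrease. Again $P\ge N$ at $x_2$, and Lemma~2 gives the same contradiction. \hfill$\square$

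\medskip
For $b=0$, the fact that each level is crossed at most once does not use the condition $\eta\to0$. It therefore also holds for solutions specified by present-day data.

The form of the rip depends on the truncation. Let $b=0$ and $\tau=t_s-t$. Near the end $H^2\sim f(R)$ and $\dot R\sim HR$, while $a\sim R/\eta_\infty$ with $\eta_\infty$ finite. For the truncated model, integration and Eq.~(\ref{eq:q}) give
\begin{equation}
a\sim\frac1{\eta_\infty\sqrt{\beta_2}\,\tau},\qquad H\sim\frac1\tau,\qquad q\to-2 .
\end{equation}
For the exact entropy, $f\sim c^2e^{\kappa R^2}/(2\kappa R^4)$. Then $\tau\sim c^{-1}\sqrt{2/\kappa}\,e^{-\kappa R^2/2}$, and
\begin{equation}
a\sim\frac1{\eta_\infty}\sqrt{\frac2\kappa\ln\frac1\tau},\qquad
H\sim\frac1{2\tau\ln(1/\tau)},
\end{equation}
with $q\to-\infty$.

In Ref.~\cite{Asvar}, $R^2$ is eliminated by solving a quadratic equation and keeping the smaller root. This is valid only while $R^4\le c^2/\beta_2$. Since $R$ increases without bound, every solution later continues on the other root. The analogous point was made for the event-horizon cutoff in Ref.~\cite{Kumar}.

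\subsection{Stability and statefinder diagnostics}

For $b=0$, the adiabatic squared sound speed of the effective dark energy is
\begin{equation}
v_s^2=\frac{p_{\rm DE}'}{\rho_{\rm DE}'}=-1-\frac{\rho_{\rm DE}''}{3\rho_{\rm DE}'} .
\end{equation}
On a horizon solution, $\rho_{\rm DE}$ is analytic in $x$ and diverges at both ends. It has a minimum at some $x_*$, where $\rho_{\rm DE}'$ vanishes to a finite order $k\ge1$. Therefore
\begin{equation}
v_s^2=-\frac{k}{3(x-x_*)}+O(1).
\end{equation}
Such poles are familiar from phantom crossing \cite{Kunz}, and a singular feature appears in the numerical curves of Ref.~\cite{Asvar}. We see that a pole, with $v_s^2<0$ on one side, occurs for all noninteracting parameters. This concerns only the adiabatic fluid description and does not decide the stability of perturbations.

The first statefinder \cite{Sahni} is $\dddot a/(aH^3)=2q^2+q-q'$. By Theorem~2, it is positive at the onset of acceleration. At the minimum of $H$ it exceeds the $\Lambda$CDM value $1$.

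\section{Discussion of the limiting behavior}\label{sec:limits}

Throughout this section $b=0$. Table~\ref{tab} applies Theorem~1 to common large-area behaviors.

\begin{table}[t]
\caption{Late-time behavior for entropies that obey the area law at small radius and grow at large area as shown.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Growth of $S$ & $\dot a\to\infty$ & Event horizon & Big rip\\
\hline
$\ln A$ (R\'enyi) & yes & yes & no\\
$A^\delta$, $0<\delta<1/2$ & yes & yes & no\\
$A^\delta$, $1/2\le\delta<2$ & no & no & no\\
$A^2$ & yes & yes & no\\
$A^\delta$, $\delta>2$ & yes & yes & yes\\
Exact Kaniadakis & yes & yes & yes
\end{tabular}
\end{ruledtabular}
\end{table}

For a pure power law $S\propto A^\delta$ with $0<\delta<2$ and $f=c^2\sigma$, we have $g\propto\ell^{2\delta-4}$. Differentiating Eq.~(\ref{eq:F}) gives
\begin{equation}
(4-2\delta)\,g\,q=(2\delta-1)\rho_m+2\delta\rho_r+(4-2\delta)uf .
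\end{equation}
For $1/2\le\delta<2$ the right side is positive, so even temporary acceleration is excluded. This range contains the area law and all Barrow entropies, for which $1\le\delta\le3/2$. The truncated Kaniadakis entropy escapes because it grows as $A^3$.

The threshold is different if the Einstein background $H^2=\rho_m+\rho_r+f$ is retained. In that case an event horizon exists if and only if
\begin{equation}\label{eq:Einstein}
\int^\infty\frac{dr}{\sqrt{s(r)}}<\infty .
\end{equation}
To see this, put $Y=R/\sqrt{s(R)}$ and note that $d\ln\eta=d\ln R/(1+HR)$. Since $HR\ge\sqrt{c_1}/Y$, condition (\ref{eq:Einstein}) bounds $\eta$. Conversely, if $\eta$ is bounded, then $(\rho_m+\rho_r)R^2\to0$ and $1+HR\le{\rm const}/\min\{1,Y\}$. Hence $\int^\infty\min\{1,Y\}\,dR/R$ converges. Because $Y(R)\le2Y(\tilde R)$ for $R/2\le\tilde R\le R$, this forces $Y\to0$ and gives condition (\ref{eq:Einstein}). The same integral was used as a sufficient condition for the event-horizon equation in Ref.~\cite{Kumar}.

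For power laws, condition (\ref{eq:Einstein}) is $\delta>1$. Applying the entropy to the background as well raises this threshold to $\delta\ge2$. For $1<\delta<2$, the Tsallis acceleration of the type found in Ref.~\cite{Zadeh} is therefore lost when both sectors are modified.

The two Kaniadakis corrections have distinct roles. If $h$ is removed and $\gamma$ is kept, then $g(\ell)\to0$ and $H\to1/\ell_*$. The geometric term thus suffices for a final de Sitter phase, and the holographic term turns this phase into a big rip.

Finally, the exact and truncated Kaniadakis equations are invariant under
\begin{equation}
(\ell,R,\rho_i,K)\to(\xi\ell,\ \xi R,\ \xi^{-2}\rho_i,\ \xi^{-2}K),
\end{equation}
which leaves $q(x)$ unchanged. A nonzero $K$ only sets the unit of time. The limit $K\to0$ is accordingly not uniform in time: the undeformed model always decelerates, whereas every deformed model eventually accelerates.

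\section{Conclusions}\label{sec:conclusion}

We have determined which horizon entropies give lasting acceleration in noninteracting particle-horizon HDE, when the entropy also governs the gravitational background. The expansion speed tends to infinity exactly when $\int^\infty S\,dA/A^3$ diverges or $S=o(\sqrt A)$. When the integral converges, Lemma~1 shows that the holographic density must become negligible during any lasting acceleration. Related conditions decide the existence of an event horizon and of a big rip.

For the Kaniadakis entropy, the acceleration found numerically in Ref.~\cite{Asvar} occurs for every $K\ne0$. It does not depend on truncating the entropy or on the strength of the interaction. On each horizon solution it begins exactly once, never stops, and ends in a big rip.

These results concern flat homogeneous backgrounds, and the interaction has been treated only for the Kaniadakis family. We have not computed a transition redshift or compared the models with data. Theorem~1 also leaves room for a temporary accelerated phase when the entropy is not a pure power law. Whether such a phase, or the Kaniadakis history itself, is compatible with observations and with stable perturbations remains open.

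\end{document}
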